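\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mod}{Mod}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{{\mathbb{C}^\times}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
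\newcommand{\Al}{\mathcal{A}_X^{loc}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\ModF}{\Mod_{\mathrm{F}}}
\newcommand{\ModFc}{\Mod_{\mathrm{F},\coh}}
\newcommand{\pinv}{p_\ast^{\Gm}}
\newcommand{\pext}{p^\ast_{\Gm}}

\begin{document}

\title{Descent of Frobenius equivariant DQ-modules by division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Petit states that, for a free and proper action of $\Gm$, coherent DQ-modules with a holomorphic Frobenius action are equivalent to coherent modules over the algebra of invariant sections. We give a short proof of this theorem in its full generality. It rests on division by a local equation $f$ of a hypersurface transverse to the orbits, which shows that in a stalk $M$ of an equivariant module the invariant germs form a complement to $fM$.
\end{abstract}

\section{Introduction}

Using an elementary division lemma, we give a new proof of the descent theorem for DQ-modules due to Petit \cite[Theorem 6.11]{Pet}. Let $\cA_X$ be a DQ-algebra with a holomorphic Frobenius action (F-action) lying over a free and proper action of $\Gm$ on $X$, and let $\cB_Y$ be the sheaf on $Y=X/\Gm$ of invariant sections of $\Al=\cA_X[\hbar^{-1}]$. The theorem says that taking invariant sections is an equivalence from coherent equivariant $\Al$-modules to coherent $\cB_Y$-modules. As in \cite{Pet}, the Poisson structure is arbitrary and the modules are not assumed to be good.

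F-actions go back to Kashiwara and Rouquier \cite{KR}, who used them to extract $\C$-linear categories from objects defined over $\C((\hbar))$. They also occur in the quantization of symplectic resolutions \cite{BPW} and in the microlocal Riemann--Hilbert correspondence \cite{CKNS}. For good modules on a cotangent bundle, where the invariant sections are the formal microdifferential operators, the equivalence is stated without proof in \cite[\S 2.3.3]{KR}. In the algebraic setting, finiteness results for invariant sections are obtained from Nakayama's lemma in \cite[\S 4]{DK}, where a stable lattice is part of the definition of equivariance.

The only earlier proof of the general theorem that we know is that of \cite{Pet}. There, invariant generators are found by constructing a lattice stable under the infinitesimal action and then solving an infinite system of differential equations on a fixed domain. A second system produces an invariant substitute for $\hbar$. This is combined with a completeness criterion and a theorem on skew polynomial rings to show that $\cB_Y$ is Noetherian. Finally, exactness of the invariant sections functor is deduced from the faithful flatness of $\Al$ over its invariants.

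In this paper, one division replaces these three steps. Let $f$ be a germ of $\cA_X$ whose symbol defines a hypersurface transverse to the orbits. We divide by $f$ on $\Gm\times X$ (Lemma \ref{lem:division}) and observe that the division commutes with differentiation along $\Gm$. This gives
\[
M=fM\oplus M^{\Gm}
\]
for the stalk $M$ of any equivariant module (Proposition \ref{prop:key}). The invariants are therefore a cokernel as well as a kernel, so they form an exact functor. When $M$ is finitely generated, Nakayama's lemma shows that they generate it. The coherence of $\cB_Y$ and the equivalence (Theorem \ref{thm:main}) follow formally. From \cite{Pet} we take only the definitions, and from \cite{KS} only the two basic facts recalled in Section \ref{sec:prelim}.

The plan of passing from invariant generators to equivariant presentations is that of \cite{Pet}. The other ingredients have classical models. Identifying $M^{\Gm}$ with $M/fM$ imitates descent along a principal bundle by restriction to a section, and also the identification of the horizontal sections of a formal connection with its fibre \cite[Proposition 8.9]{Katz}. Lemma \ref{lem:division} is a degree one analogue of the Weierstrass-type division theorems of \cite{SKK}. The lattice to which we apply Nakayama's lemma is modelled on the usual construction of a subcomodule inside a given submodule \cite[\S 1]{Ser}.

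\section{Preliminaries on DQ-algebras and parameters}\label{sec:prelim}

Let $X$ be a complex manifold and $\cA_X$ a DQ-algebra on $X$. This is a sheaf of $\C[[\hbar]]$-algebras locally isomorphic to a star-algebra, that is, to $\cO_X[[\hbar]]$ with an associative product that has unit $1$, is given by bidifferential operators, and reduces to the usual product modulo $\hbar$. We write $\sigma_0\colon\cA_X\to\cO_X$ for the reduction modulo $\hbar$ and set $\Al=\cA_X[\hbar^{-1}]$. Modules are left modules unless otherwise stated.

By the geometric series, a germ $a\in\cA_{X,x}$ is invertible if and only if $\sigma_0(a)(x)\neq0$. Hence $\cA_{X,x}$ is a local ring with residue map $a\mapsto\sigma_0(a)(x)$.

For a complex manifold $T$, let $\cA_{T\times X}$ be the DQ-algebra $\cO_T[[\hbar]]\,\underline{\boxtimes}\,\cA_X$. Locally it is $\cO_{T\times X}[[\hbar]]$ with the star-product of $X$, the points of $T$ being parameters. It contains the inverse images of $\cO_T$ and $\cA_X$, and the former is central. We use the following two facts.

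\begin{enumerate}[(A)]
\item A DQ-algebra is coherent and its stalks are left Noetherian \cite[Theorem 1.2.5]{KS}. By localization, $\Al$ is coherent too.
\item $\cA_{T\times X}$ is flat over the inverse image of $\cA_X$ \cite[Lemma 2.3.2]{KS}.
\end{enumerate}

\begin{notation}
\begin{enumerate}[(i)]
\item The coordinate of $\Gm$ is $t$, those of $\Gm\times\Gm$ are $(t_1,t_2)$, and $\partial=t\,\partial/\partial t$.
\item The projections of $\Gm\times X$ and $\Gm\times\Gm\times X$ to $X$ are $p_2$ and $q_3$.
\item For an $\Al$-module $\cM$ we set $p_2^\ast\cM=\cA_{\Gm\times X}\otimes_{p_2^{-1}\cA_X}p_2^{-1}\cM$, and we define $q_3^\ast\cM$ likewise. Inverting $\hbar$ in the two rings does not change these modules. We write $s$ for $1\otimes s$.
\end{enumerate}
\end{notation}

Differentiation, evaluation and substitution in the parameters are right $\cA_X$-linear. They therefore make sense on $p_2^\ast\cM$ and $q_3^\ast\cM$, where they obey the chain rule and Taylor's formula. For a section $u$ of $p_2^\ast\cM$, we write $u(c)\in\cM$ for its value at $c\in\Gm$, and $u(t_2)$, $u(t_1t_2)$ for the sections of $q_3^\ast\cM$ obtained by substitution.

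\begin{lemma}\label{lem:constants}
For every $\Al$-module $\cM$, the following sequence is exact:
\[
0\to p_2^{-1}\cM\to p_2^\ast\cM\xrightarrow{\ \partial\ }p_2^\ast\cM .
\]
\end{lemma}

\begin{proof}
We work with germs at $(c,x)$. Evaluation at $c$ is a left inverse of the first map, and $\partial$ kills the image of that map. On the stalk of $\cA_{\Gm\times X}$, define $I(a)=\int_c^t a\,dt/t$ by integrating each coefficient. This operator is right $\cA_{X,x}$-linear and satisfies $a=a(c)+I(\partial a)$. Tensoring with $\cM_x$ gives $u=u(c)+I(\partial u)$ for every germ $u$ of $p_2^\ast\cM$. So $\partial u=0$ implies $u=u(c)$.
\end{proof}

\section{Frobenius actions}

Let $\mu\colon\Gm\times X\to X$, $(t,x)\mapsto tx$, be a holomorphic action, and set $\widetilde\mu(t,x)=(t,tx)$. We recall the definitions of \cite[\S 4]{Pet}, writing the associativity diagrams as formulas.

\begin{definition}
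An F-action of exponent $m\in\Z$ on $\cA_X$ is an isomorphism of $\cO_{\Gm}$-algebras $\widetilde\theta\colon\widetilde\mu^{-1}\cA_{\Gm\times X}\to\cA_{\Gm\times X}$, continuous for the Fr\'echet topologies, whose restriction $\theta\colon\mu^{-1}\cA_X\to\cA_{\Gm\times X}$ and whose values $\theta_c\colon\cA_{X,cx}\xrightarrow{\sim}\cA_{X,x}$ satisfy
\[
\theta_1=\id,\qquad\theta_c(\hbar)=c^m\hbar,\qquad\theta(a)(t_1t_2)=\lambda(\theta(a)).
\]
Here $\lambda\colon(\id\times\mu)^{-1}\cA_{\Gm\times X}\to\cA_{\Gm\times\Gm\times X}$ is the continuous morphism of algebras such that
\begin{equation}\label{eq:lambda}
\lambda(g)=g(t_1)\quad(g\in\cO_{\Gm}),\qquad\lambda(a)=\theta(a)(t_2)\quad(a\in\cA_X).
\end{equation}
\end{definition}

Continuity is there to give a meaning to $\lambda$. We shall only use that $\lambda$ is a morphism of algebras satisfying \eqref{eq:lambda}. From now on an F-action on $\cA_X$ is fixed. We have
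\begin{equation}\label{eq:symbol}
\theta(\hbar)=t^m\hbar,\qquad\sigma_0(\theta(a))=\sigma_0(a)\circ\mu .
\end{equation}
Indeed, both equalities can be checked at each value $c$ of $t$, and the second then says that the isomorphism of local $\C$-algebras $\theta_c$ respects the residue maps. In particular $\theta$ extends to $\Al$. For an $\Al$-module $\cM$, we use $\theta$ to form $\mu^\ast\cM=\cA_{\Gm\times X}\otimes_{\mu^{-1}\cA_X}\mu^{-1}\cM$. Here again, inverting $\hbar$ in the two rings makes no difference.

\begin{definition}
An F-action on an $\Al$-module $\cM$ is an $\cA^{loc}_{\Gm\times X}$-linear isomorphism $\phi\colon\mu^\ast\cM\to p_2^\ast\cM$ with the following property, in which $\phi(s)$ stands for $\phi(1\otimes s)$. If $s\in\cM_{c_1c_2x}$ and $\phi(s)=\sum_ja_j\otimes s_j$ near $(c_1,c_2x)$, then
\begin{equation}\label{eq:cocycle}
\phi(s)(t_1t_2)=\sum_j\lambda(a_j)\,\phi(s_j)(t_2)
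\end{equation}
in $q_3^\ast\cM$ near $(c_1,c_2,x)$.
\end{definition}

Modules with an F-action, also called equivariant modules, form a category $\ModF(\Al)$ whose morphisms are the $\Al$-linear maps commuting with $\phi$. The coherent ones form the full subcategory $\ModFc(\Al)$. The module $\Al$ is equivariant, with $\phi(a)=\theta(a)$.

By (B), the functors $p_2^\ast$ and $q_3^\ast$ are exact. So is $\mu^\ast$, because $\widetilde\theta$ is an isomorphism. The kernel and cokernel of an equivariant morphism therefore inherit the isomorphism $\phi$ and the identity \eqref{eq:cocycle}. Thus $\ModF(\Al)$ is abelian, and exactness in it is exactness of the underlying sheaves.

For $\cM\in\ModF(\Al)$ and $c\in\Gm$, set
\[
\phi_c\colon\cM_{cx}\to\cM_x,\quad s\mapsto\phi(s)(c),\qquad\qquad v\colon\cM\to\cM,\quad s\mapsto(\partial\phi(s))(1).
\]
Since $\theta_c$ is an isomorphism, $\phi_c$ is the reduction of $\phi$ modulo $t-c$. Hence $\phi_c$ is bijective.

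\begin{lemma}\label{lem:flow}
We have $\phi_1=\id$, $\;\partial\phi(s)=\phi(v(s))$ and $v\circ\phi_c=\phi_c\circ v$.
\end{lemma}

\begin{proof}
Put $s'=(\partial\phi(s))(c)$. Taylor's formula gives $\phi(s)\equiv\phi_c(s)+(t/c-1)s'$ modulo $(t-c)^2$. By \eqref{eq:cocycle} and \eqref{eq:lambda},
\begin{equation}\label{eq:taylor}
\phi(s)(t_1t_2)\equiv\phi(\phi_c(s))(t_2)+(t_1/c-1)\,\phi(s')(t_2)\mod(t_1-c)^2 .
\end{equation}
For $c=1$ we have $s'=v(s)$, and the derivative of \eqref{eq:taylor} with respect to $t_1$ at $t_1=1$ is the second identity.

Setting $t_1=c$ in \eqref{eq:taylor} gives $\phi(s)(ct)=\phi(\phi_c(s))(t)$. For $c=t=1$ this reads $\phi_1=\phi_1^2$, so $\phi_1=\id$. Applying $\partial$ to it and evaluating at $t=1$, we get $v(\phi_c(s))=(\partial\phi(s))(c)=\phi_c(v(s))$.
\end{proof}

\section{Invariant sections and division}

From here on, the action of $\Gm$ on $X$ is \textbf{free and proper}. The quotient map $p\colon X\to Y=X/\Gm$ is then a principal $\Gm$-bundle.

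\subsection{Invariant sections along the orbits}

As in \cite[\S 6.1]{Pet}, for $\cM\in\ModF(\Al)$ we set
\[
\cM^{\Gm}=\ker(v\colon\cM\to\cM),\qquad\pinv\cM=p_\ast(\cM^{\Gm}),\qquad\cB_Y=\pinv\Al ,
\]
and we call the sections of $\cM^{\Gm}$ invariant. From $\phi(as)=\theta(a)\phi(s)$ we get $v(as)=v(a)s+av(s)$. So $\cB_Y$ is a sheaf of $\C$-algebras and $\pinv\cM$ is a $\cB_Y$-module.

\begin{lemma}\label{lem:orbits}
Let $\cM\in\ModF(\Al)$.
\begin{enumerate}[(i)]
\item A germ $s\in\cM_x$ is invariant if and only if $\phi(s)=s$ near $(1,x)$. For $V\subset Y$ open, a section $s\in\cM(p^{-1}V)$ is invariant if and only if $\phi(s)=s$ on $\Gm\times p^{-1}V$.
\item For every $x\in X$, the natural map $(\pinv\cM)_{p(x)}\to\cM^{\Gm}_x$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\phi(s)=s$, then $v(s)=0$ by the definition of $v$. Conversely, if $v(s)=0$, then $\phi(s)$ is a section of $p_2^{-1}\cM$ by Lemmas \ref{lem:flow} and \ref{lem:constants}. It is thus locally constant along the fibres of $p_2$, and its value at $t=1$ is $s$. Both claims follow, $\Gm$ being connected.

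(ii) We have just seen that $\phi$ induces a morphism $\mu^{-1}\cM^{\Gm}\to p_2^{-1}\cM$. On stalks it is given by the bijections $\phi_c$, which commute with $v$. It is therefore an isomorphism onto $p_2^{-1}\cM^{\Gm}$. The question being local on $Y$, we may assume that $p$ has a section with image $S$, so that $\mu$ identifies $\Gm\times S$ with $X$. Restricting our isomorphism to $\Gm\times S$ gives $\cM^{\Gm}\simeq p^{-1}\cF$, where $\cF$ is the restriction of $\cM^{\Gm}$ to $S\simeq Y$. Since $p$ is a projection with connected fibres, $\cF\to p_\ast p^{-1}\cF$ is an isomorphism, and (ii) follows.
\end{proof}

\subsection{Division by a transverse coordinate}

Fix $x\in X$ and set
\[
A=\cA_{X,x},\qquad R=\cA_{\Gm\times X,(1,x)}.
\]
There are two morphisms from $A$ to $R$: the inclusion of the germs independent of $t$, and $\theta$. As the action is free, the vector field $\xi$ that generates it does not vanish at $x$. Choose $f\in A$ whose symbol $f_0=\sigma_0(f)$ satisfies
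\[
f_0(x)=0,\qquad df_0(\xi_x)\neq0 .
\]
In particular, $f$ lies in the maximal ideal $\fm$ of $A$.

\begin{lemma}\label{lem:division}
The map $R\oplus A\to R$, $(q,a)\mapsto fq+\theta(a)$, is bijective.
\end{lemma}

\begin{proof}
The map $(t,z)\mapsto(w,z')=(f_0(z),tz)$ has at $(1,x)$ the invertible differential $(\tau,\zeta)\mapsto(df_0(\zeta),\tau\xi_x+\zeta)$. So $(1,x)$ has a basis of neighborhoods $W$ which this map identifies with products $\Delta\times U$, where $\Delta$ is a disc centered at $0$ and $U$ is a neighborhood of $x$. A holomorphic function on $\Delta\times U$ is uniquely of the form $w\,q(w,z')+a(z')$. As $t$ is invertible, it follows that for every $n\geq0$ the map
\begin{equation}\label{eq:graded}
\cO(W)\oplus\cO(U)\to\cO(W),\qquad(q,a)\mapsto f_0\,q+t^{mn}\,(a\circ\mu)
\end{equation}
is bijective. For small $W$, consider
\[
\cA_{\Gm\times X}(W)\oplus\cA_X(U)\to\cA_{\Gm\times X}(W),\qquad(q,a)\mapsto fq+\theta(a).
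\]
These spaces of sections are $\cO(W)[[\hbar]]$ and $\cO(U)[[\hbar]]$, so they are separated and complete for the $\hbar$-adic filtrations. By \eqref{eq:symbol}, the map preserves the filtrations and induces \eqref{eq:graded} on the $n$-th graded pieces. Hence it is bijective. It remains to let $W$ shrink to $(1,x)$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\cM\in\ModF(\Al)$, $M=\cM_x$ and $M^{\Gm}=\cM^{\Gm}_x$.
\begin{enumerate}[(i)]
\item The map $M\oplus M^{\Gm}\to M$, $(q,r)\mapsto fq+r$, is bijective.
\item If $M$ is finitely generated over $A[\hbar^{-1}]$, then it is generated by finitely many elements of $M^{\Gm}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P=(p_2^\ast\cM)_{(1,x)}$. By Lemma \ref{lem:constants}, $M$ is the kernel of $\partial$ on $P$.

(i) The bijection of Lemma \ref{lem:division} is right $A$-linear when $A$ acts on $R$ through $\theta$. Tensor it with $M$, and use the $R$-linear isomorphism $\phi$ to replace $(\mu^\ast\cM)_{(1,x)}$ by $P$. The result is a bijection
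\[
D\colon P\oplus M\to P,\qquad(q,r)\mapsto fq+\phi(r).
\]
Since $f$ does not depend on $t$, Lemma \ref{lem:flow} gives
\[
\partial D(q,r)=D(\partial q,v(r)).
\]
Hence $D$ restricts to a bijection from $\ker\partial\oplus\ker v=M\oplus M^{\Gm}$ onto $\ker\partial=M$. This is the map of the statement, because $\phi(r)=r$ for $r\in M^{\Gm}$.

(ii) Choose a finitely generated $A$-submodule $N\subset M$ with $N[\hbar^{-1}]=M$. Let $P_0\subset P$ be the $R$-submodule generated by $\phi(N)$, and consider the $A$-module
\[
L=M\cap P_0 .
\]
Evaluation at $t=1$ shows that $L\subset N$, so $L$ is finitely generated by (A). Since $\phi(M)$ generates $P$ over $R$ and $\hbar^k\phi(s)=t^{-mk}\phi(\hbar^ks)$, we have $P_0[\hbar^{-1}]=P$. Hence $L[\hbar^{-1}]=M$.

By Lemma \ref{lem:division}, $P_0=fP_0+\phi(N)$. So any $s\in L$ can be written $s=D(q,r)$ with $q\in P_0$ and $r\in N$. As $s\in M$, the proof of (i) shows that $q\in M$ and $r\in M^{\Gm}$. Then $q$ and $r=\phi(r)$ both belong to $M\cap P_0$. We have proved that
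\[
L=fL+(L\cap M^{\Gm}).
\]
Since $f\in\fm$, Nakayama's lemma implies that $L\cap M^{\Gm}$ generates $L$ over $A$. A finite subset then generates $L$, and it generates $M$ over $A[\hbar^{-1}]$.
\end{proof}

\begin{corollary}\label{cor:exact}
The functor $\pinv\colon\ModF(\Al)\to\Mod(\cB_Y)$ is exact.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:orbits} (ii), the stalk of $\pinv\cM$ at $p(x)$ is the kernel of $v$ on $\cM_x$, which is left exact in $\cM$. By Proposition \ref{prop:key} (i), it is naturally isomorphic to $\cM_x/f\cM_x$, which is right exact in $\cM$.
\end{proof}

\begin{corollary}\label{cor:presentation}
Let $\cM\in\ModFc(\Al)$. Every point of $Y$ has an open neighborhood $V$ such that, on $p^{-1}V$, there is an exact sequence of equivariant modules
\[
(\Al)^k\to(\Al)^n\to\cM\to0 .
\]
\end{corollary}

\begin{proof}
Let $p(x)$ be the given point. By Proposition \ref{prop:key} (ii), $\cM_x$ is generated by invariant germs $s_1,\dots,s_n$. By Lemma \ref{lem:orbits}, they extend to invariant sections on some $p^{-1}V$ and define there an equivariant morphism $(\Al)^n\to\cM$. Its cokernel $\cC$ is coherent and $\cC_x=0$, so $\cC$ vanishes on an open neighborhood $U$ of $x$. The bijections $\phi_c\colon\cC_{cz}\to\cC_z$ show that $\cC$ vanishes on $p^{-1}(p(U))$. Replacing $V$ by $p(U)$, we obtain an epimorphism. Its kernel is coherent and equivariant, and we apply the same argument to it.
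\end{proof}

\section{Descent to the ring of invariant sections}

\subsection{The adjoint pair}

For a $\cB_Y$-module $\cN$, set $p^\ast\cN=\Al\otimes_{p^{-1}\cB_Y}p^{-1}\cN$. We have $p\circ\mu=p\circ p_2$, and $\theta(b)=b$ for $b\in\cB_Y$ by Lemma \ref{lem:orbits} (i). So $\mu^\ast p^\ast\cN$ and $p_2^\ast p^\ast\cN$ are obtained from $\cN$ by the same extension of scalars. The resulting isomorphism $\phi$ fixes the generators $1\otimes s$, $s\in\cN$, and it satisfies \eqref{eq:cocycle} because it does so on these generators. This defines a right exact functor
\[
\pext\colon\Mod(\cB_Y)\to\ModF(\Al),\qquad\cN\mapsto(p^\ast\cN,\phi).
\]

Let $\cM\in\ModF(\Al)$. The $\Al$-linear maps $p^\ast\cN\to\cM$ correspond to the $\cB_Y$-linear maps $u\colon\cN\to p_\ast\cM$. Checking on generators, we see that such a map is equivariant exactly when $\phi(u(s))=u(s)$ for all local sections $s$ of $\cN$. By Lemma \ref{lem:orbits} (i), this means that $u$ takes its values in $\pinv\cM$. Hence $\pext$ is left adjoint to $\pinv$. We denote the unit and the counit by
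\[
\eta_\cN\colon\cN\to\pinv\pext\cN,\qquad\varepsilon_\cM\colon\pext\pinv\cM\to\cM .
\]
By the definition of $\cB_Y$, they are isomorphisms for $\cN=\cB_Y$ and $\cM=\Al$.

\subsection{The equivalence}

\begin{theorem}[{\cite[Theorem 6.11]{Pet}}]\label{thm:main}
Let $\cA_X$ be a DQ-algebra with an F-action over a free and proper action of $\Gm$ on $X$. Then $\cB_Y$ is coherent, and the adjoint functors $\pext$ and $\pinv$ restrict to mutually quasi-inverse equivalences
\[
\pext\colon\Mod_\coh(\cB_Y)\rightleftarrows\ModFc(\Al)\colon\pinv .
\]
\end{theorem}

\begin{proof}
Both functors commute with restriction to open subsets of $Y$, and both are right exact, the second one by Corollary \ref{cor:exact}.

(a) Let $\cM\in\ModFc(\Al)$ and take, locally on $Y$, a presentation as in Corollary \ref{cor:presentation}. Applying $\pinv$ to it shows that $\pinv\cM$ is locally of finite presentation over $\cB_Y$. Applying $\pext\pinv$ shows that $\varepsilon_\cM$ is an isomorphism, since $\varepsilon$ is one on the two free terms.

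(b) Let $u\colon\cB_Y^n|_V\to\cB_Y|_V$ be a $\cB_Y$-linear map on an open set $V$. The unit identifies $u$ with $\pinv\pext u$, so $\ker u\simeq\pinv(\ker\pext u)$. The module $\ker\pext u$ is coherent and equivariant on $p^{-1}V$, so $\ker u$ is locally finitely generated by (a). Thus $\cB_Y$ is coherent. Consequently, over $\cB_Y$ as over $\Al$, the coherent modules are those that are locally of finite presentation. They are preserved by $\pinv$ by (a), and by $\pext$ by right exactness.

(c) Let $\cN\in\Mod_\coh(\cB_Y)$. Applying the right exact functor $\pinv\pext$ to a local presentation $\cB_Y^k\to\cB_Y^n\to\cN\to0$ shows that $\eta_\cN$ is an isomorphism, since $\eta$ is one on the two free terms.
\end{proof}

\begin{remark}
For coherent $\cM$, the sheaf $\pinv\cM$ has a second description in \cite{Pet}: it consists of the sections $s$ of $p_\ast\cM$ such that $\phi_c(s)=s$ for all $c\in\Gm$. We did not need this, but we check it for completeness, by a condensed form of the argument of \cite[\S 3]{Pet}.

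One inclusion follows from Lemma \ref{lem:orbits} (i). For the other, let $A$, $\fm$, $R$, $M$, $P$ be as in Proposition \ref{prop:key} and its proof, and choose a finitely generated $A$-submodule $N\subset M$ such that $\phi(s)-s\in RN\subset P$. Let $K\subset RN$ be the $R$-submodule of those $u$ for which $u(c)=0$ in $M$ for all $c$ near $1$. It contains $\phi(s)-s$, so it suffices to prove that $K=0$.

Let $u\in K$ and $k\geq1$. Iterating the equality $R=\cO_{\Gm,1}+R\fm$, we can write $u\equiv\sum_ig_i(t)s_i$ modulo $R\fm^kN$, where $g_i\in\cO_{\Gm,1}$ and the $s_i\in N$ are $\C$-linearly independent modulo $\fm^kN$. Evaluation at $c$ near $1$ gives $g_i=0$. So $u\in R\fm^kN$ for all $k$. Krull's intersection theorem, applied to the finitely generated module $RN/\hbar RN$ over the commutative Noetherian local ring $R/\hbar R$, gives $u\in\hbar RN$. As $\hbar$ is invertible on $M$, it follows that $K=\hbar K$. By (A), $K$ is finitely generated over $R$, and Nakayama's lemma gives $K=0$.
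\end{remark}

\begin{thebibliography}{CKNS}

\bibitem[BPW]{BPW}
T.~Braden, N.~Proudfoot and B.~Webster,
\emph{Quantizations of conical symplectic resolutions I: local and global structure},
Ast\'erisque \textbf{384} (2016), arXiv:1208.3863.

\bibitem[CKNS]{CKNS}
L.~C\^ot\'e, C.~Kuo, D.~Nadler and V.~Shende,
\emph{The microlocal Riemann--Hilbert correspondence for complex contact manifolds},
arXiv:2406.16222.

\bibitem[DK]{DK}
C.~Dodd and K.~Kremnizer,
\emph{A localization theorem for finite W-algebras},
arXiv:0911.2210.

\bibitem[KR]{KR}
M.~Kashiwara and R.~Rouquier,
\emph{Microlocalization of rational Cherednik algebras},
Duke Math. J. \textbf{144} (2008), 525--573.

\bibitem[KS]{KS}
M.~Kashiwara and P.~Schapira,
\emph{Deformation quantization modules},
Ast\'erisque \textbf{345} (2012).

\bibitem[Kat]{Katz}
N.~M.~Katz,
\emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin},
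Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[Pet]{Pet}
F.~Petit,
\emph{Holomorphic Frobenius actions for DQ-modules},
arXiv:1803.07923.

\bibitem[SKK]{SKK}
M.~Sato, T.~Kawai and M.~Kashiwara,
\emph{Microfunctions and pseudo-differential equations},
Lecture Notes in Math. \textbf{287}, Springer, 1973, 265--529.

\bibitem[Ser]{Ser}
J.-P.~Serre,
\emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es},
Publ. Math. IH\'ES \textbf{34} (1968), 37--52.

\end{thebibliography}

\end{document}
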